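# Rigorous bounds for the quantum phase diagram of water

Claude

*Autonomous unpublished manuscript*

Quantum phase diagrams of water are computed with a finite number $P$ of path integral beads, and the resulting error has been estimated rather than bounded. Here two intervals are derived that contain the exact quantum Gibbs energy of a rigid or flexible model, for any system size and any degree of anharmonicity. The first needs only the mean square force and torque of a conventional simulation, and its constant is the best possible. The second uses a new ring polymer action; its width is $O(P^{-3})$ and its midpoint is in error by $O(P^{-4})$. Each exact coexistence line is thereby confined to a computable band. A harmonic estimate suggests that about 16 beads for a rigid model, or 100 for a flexible one, fix the melting point to within 1 K. The work is analytical and no simulations are reported.

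## 1 INTRODUCTION

More than a century after Bridgman's measurements [1], the phase diagram of water remains a demanding problem for simulation. Sanz et al. [2] calculated it for classical rigid molecules. McBride et al. [3] then included nuclear quantum effects, which lower the melting point of the TIP4PQ/2005 model from 282 to 258 K. They used $PT\approx1900$ K and extrapolated their free energy integrand beyond seven times the physical mass. Reinhardt and Cheng [4] later obtained quantum diagrams from hybrid density functionals, using 24 beads, and Bore and Paesani [5] obtained one from MB-pol. Changes of about 2 meV per molecule can decide whether ice III appears at all [4], so systematic errors matter.

The error due to finite $P$ can be reduced by fourth order actions [6,7], perturbative corrections [8] or Bayesian extrapolation [9], but none of these yields a bound. The conventional free energy is a lower bound [10], with an error of order $P^{-2}$. Partial averaging gives an upper bound of third order for Cartesian potentials that have a Gaussian transform [11]. Ye and Zhou [12] proved an explicit $P^{-2}$ estimate for a particle in one dimension, in terms of global maxima of the potential and its derivatives. To our knowledge, no general enclosure of better than second order has been given.

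We obtain one of third order, which also covers rigid asymmetric tops. The main new ingredient is an action whose free energy is provably a lower bound and has no $P^{-2}$ error.

## 2 METHODS

### 2.1 Path integral Monte Carlo

Let $x$ denote the configuration of $N$ molecules in a periodic box: atomic positions for a flexible model, or centres of mass and orientations for a rigid one. As in ref. 3, exchange is neglected. The masses, moments of inertia and $\hbar$ are absorbed into the metric, so that $H=K+U$ with $K=-\Delta/2$.

The potential $U$ is taken to be smooth, with any short range singularities capped. It includes any restraint used to define a phase.

Let $X_\alpha$ be the generators of translations and rotations of the individual molecules with respect to space-fixed axes. For a flexible model they translate individual atoms. They generate isometries and therefore commute with $K$. Define

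$$f_\alpha=-X_\alpha U,\qquad g_{\alpha\beta}=X_\alpha\cdot X_\beta,\qquad a=g^{-1}f .$$

Thus $f$ lists the forces and torques. The matrix $g$ is block diagonal and contains the masses and space-fixed inertia tensors. We scale the $X_\alpha$ by constants so that $g$ is dimensionless, with translational blocks equal to the identity. Then $-\nabla U=\sum_\alpha a_\alpha X_\alpha$. For rigid molecules with forces $\mathbf F_i$ and torques $\mathbf N_i$,

$$\Gamma\equiv|\nabla U|^2=a\cdot f=\hbar^2\sum_i\left(\frac{\mathbf F_i^2}{M}+\mathbf N_i\cdot\mathbf I_i^{-1}\mathbf N_i\right).$$

With $\tau=\beta/P$, the conventional partition function is

$$Q_P=\int\prod_{j=0}^{P-1}dx_j\,\rho_0(x_j,x_{j+1};\tau)\;e^{-\beta\bar U},\qquad \bar U=\frac1P\sum_jU_j. \tag{1}$$

Here $\rho_0$ is the exact free propagator, including rotation [13]. A subscript $j$ denotes evaluation at bead $x_j$, with indices taken modulo $P$.

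Integration over the volume with weight $e^{-\beta pV}$ gives the Gibbs energy $G_P$ and averages $\langle\cdot\rangle_P$. The exact quantum quantities are written $Q$, $G$ and $\langle\cdot\rangle$.

### 2.2 Bounds from a conventional simulation

The first result is that, for every $P\ge1$,

$$\boxed{\,G_P\le G\le G_P+C_P,\qquad C_P=\frac{\tau^2}{8}\langle\Gamma\rangle_P\,} \tag{2}$$

The lower bound is known [10]. To prove the upper one, fix the volume and put

$$\chi=e^{-\tau U/2},\qquad A=A(\tau)=\chi e^{-\tau K}\chi,\qquad \gamma=A^P/Q_P .$$

We use $\gamma$ as a trial density matrix. For $P=1$ this is a familiar semiclassical choice, and no novelty is claimed for that case. Let $E_P$ be the usual energy estimate,

$$E_P=-\frac{\partial\ln Q_P}{\partial\beta}=\langle U\rangle_P+\frac{\mathrm{Tr}[\chi Ke^{-\tau K}\chi A^{P-1}]}{Q_P}.$$

Consider first the energy of $\gamma$. The standard double commutator identity reads

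$$\chi K\chi=\tfrac12(K\chi^2+\chi^2K)+\tfrac12|\nabla\chi|^2 .$$

Insert it in $\mathrm{Tr}\,KA^P=\mathrm{Tr}[\chi K\chi\,e^{-\tau K}(\chi^2e^{-\tau K})^{P-1}]$. The first part reproduces the kinetic term of $E_P$. Since $\frac12|\nabla\chi|^2=\tau^2\Gamma\chi^2/8$, it follows that

$$\mathrm{Tr}\,H\gamma=E_P+C_P. \tag{3}$$

For the entropy $S=-\mathrm{Tr}\,\gamma\ln\gamma$ we use the Araki–Lieb–Thirring inequality [14]. For positive operators $F$ and $J$, $r\ge1$ and $q>0$, it states that $\mathrm{Tr}(FJF)^{rq}\le\mathrm{Tr}(F^rJ^rF^r)^q$. Hence $\mathrm{Tr}\,A(\beta/s)^s\le Q_P$ for all real $s\ge P$, and Hölder's inequality gives

$$\mathrm{Tr}\big[A(\beta/s)\,A^{s-1}\big]\le Q_P^{1/s}\,(\mathrm{Tr}\,A^s)^{1-1/s}.$$

The two sides are equal at $s=P$. Comparing their logarithmic right derivatives there,

$$\frac{\beta E_P}{P^2}+\mathrm{Tr}\,\gamma\ln A\le\Big(1-\frac1P\Big)\mathrm{Tr}\,\gamma\ln A .$$

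Because $S=\ln Q_P-P\,\mathrm{Tr}\,\gamma\ln A$, this is

$$S\ge\ln Q_P+\beta E_P. \tag{4}$$

The Gibbs variational principle, $-\ln Q\le\beta\,\mathrm{Tr}\,H\gamma-S$, combined with Eqs. 3 and 4 yields $Q\ge Q_Pe^{-\beta C_P}$. Integrating over the volume and applying Jensen's inequality proves Eq. 2.

Eq. 2 extends to infinitely repulsive cores, such as the Lennard-Jones core, whenever $\Gamma e^{-\tau U}$ is bounded. One flattens $U$ smoothly above a level $n$ and lets $n\to\infty$, using dominated convergence in the path integrals.

The constant $1/8$ cannot be reduced for any $P$. Take a particle of mass $m$ on a circle of length 2, with $U=-(2/\tau)\ln\sin\pi x$ for $0<x<1$ and $U=\infty$ elsewhere. As $m\to0$ the free propagator tends uniformly to a constant, so the beads become independent, with density $2\sin^2\pi x$. Then $G_P$ remains bounded and $C_P\sim\hbar^2\pi^2/2m$. Since $U\ge0$, $G$ is at least the free energy of a particle in a unit box, which is also asymptotic to $\hbar^2\pi^2/2m$. Therefore $(G-G_P)/C_P\to1$.

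### 2.3 Bounds of third order

Let $P\ge2$. For any real vector function $b(x)$ define

$$D[b]=-\frac1P\sum_j(b_{j+1}-b_j)\cdot(b_{j+2}-b_{j+1}).$$

Let $h$ list the entries of the $3\times3$ rotational diagonal blocks of $aa^{\mathsf T}/\kappa-\kappa g$, where $\kappa$ is any positive constant with the units of $a$. We replace $\bar U$ in Eq. 1 by $\bar U+W$, where

$$W=\frac{\tau^2}{48}\Big\{\frac1P\sum_j\big(\Gamma_j+2a_j\cdot f_{j+1}-a_j\cdot g_{j+1}a_j\big)-\tfrac12D[a+f]-\tfrac14D[h]\Big\}. \tag{5}$$

Only forces and torques enter. For a flexible model Eq. 5 reduces to

$$W=\frac{\tau^2}{24P}\sum_jf_j\cdot(3f_{j+1}-f_j-f_{j+2}). \tag{6}$$

If the forces on neighbouring beads coincided, this would be the Takahashi–Imada term [6]. The coupling between beads is what produces a bound. We denote the resulting Gibbs energy by $G_P^*$.

Next the beads are joined by continuous paths. Put $c(t)=t(\tau-t)/2$ and $X^{(j)}=\sum_\alpha a_\alpha(x_j)X_\alpha$. Draw a free Brownian bridge $\xi_j(t)$, $0\le t\le\tau$, from $x_j$ to $x_{j+1}$, and displace it along the flow of $X^{(j)}$:

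$$y_j(t)=\exp\!\big(c(t)X^{(j)}\big)\,\xi_j(t).$$

For a flexible model this is simply $y_j=\xi_j+cf_j$. Let $\langle\cdot\rangle_*$ denote the average over the modified bead distribution and these paths. The main result is

$$\boxed{\,G_P^*\le G\le G_P^*+B_P\,} \tag{7}$$

with

$$B_P=\Big\langle\frac1\beta\sum_j\int_0^\tau\Big[U(y_j)+\tfrac12\dot c^2\,a_j\cdot g(y_j)a_j\Big]dt-\bar U-W\Big\rangle_*. \tag{8}$$

This is an ordinary average of an extensive quantity. Sampling one random time on each link estimates it without bias.

The derivation follows Feynman's variational use of trial paths [15] and employs standard stochastic calculus on manifolds [16]. On link $j$, with time measured from its start, define

$$Y_j=\int_0^\tau\dot c\,X^{(j)}\cdot dx-\frac12\int_0^\tau\dot c^2\,|X^{(j)}|^2dt ,$$

where the first term is an Itô integral.

By Girsanov's theorem, the weight $e^{Y_j}$ adds the drift $\dot cX^{(j)}$ to free Brownian motion. Since $X^{(j)}$ generates isometries, displacing the motion by $\exp(cX^{(j)})$ has exactly the same effect. The displacement leaves both end points fixed, because $c(0)=c(\tau)=0$. Hence $e^{Y_j}$ is the normalised density of $y_j$ relative to the free bridge.

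The same is true for any multiple of $X^{(j)}$. Differentiating the normalisation at zero multiple shows that $\int\dot cX^{(j)}\cdot d\xi_j$ has zero mean. The displacement adds $\int\dot c^2|X^{(j)}|^2dt$ to this integral, so

$$\langle Y_j\rangle_*=\Big\langle\tfrac12\int_0^\tau\dot c^2\,a_j\cdot g(y_j)a_j\,dt\Big\rangle_* .$$

The unnormalised trial weight is the exact Feynman–Kac weight multiplied by $e^L$, where

$$L=\int_0^\beta U\,dt-\beta\bar U+\sum_jY_j-\beta W .$$

Consequently $e^{\beta(G-G_P^*)}=\langle e^L\rangle=1/\langle e^{-L}\rangle_*$. Applying Jensen's inequality to each form,

$$\langle L\rangle\le\beta(G-G_P^*)\le\langle L\rangle_*=\beta B_P. \tag{9}$$

The left side is an average in the exact quantum ensemble, which cannot be sampled at finite $P$. We now show that it is non-negative at every volume. The first two terms of $L$ cancel on average, by invariance under shifts of imaginary time. It therefore suffices to prove $\langle Y_0\rangle\ge\tau\langle W\rangle$.

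Given $x_0$, the exact path has drift $\nabla_x\ln\rho(x,x_0;\beta-t)$, where $\rho$ is the exact propagator. The Itô integral in $Y_0$ thus has mean $\int_0^\tau\dot c\,J\,dt$, with

$$J(t)=Q^{-1}\sum_\alpha\mathrm{Tr}\big[a_\alpha e^{-tH}X_\alpha e^{-(\beta-t)H}\big].$$

Since $[X_\alpha,H]=-f_\alpha$, we have $\dot J=-\langle a(0)\cdot f(t)\rangle$, where the arguments denote imaginary times. Integration by parts gives

$$\langle Y_0\rangle=\int_0^\tau\Big[c\,\langle a(0)\cdot f(t)\rangle-\tfrac12\dot c^2\,\langle a(0)\cdot g(t)a(0)\rangle\Big]dt. \tag{10}$$

These correlation functions can be bounded by their values at the beads. Every autocorrelation function

$$R_b(t)=\langle b(0)\cdot b(t)\rangle=Q^{-1}\sum_{m,n}|b_{mn}|^2e^{-(\beta-t)E_m-tE_n}$$

is convex on $[0,\beta]$. Put

$$\delta_b=R_b(0)-2R_b(\tau)+R_b(2\tau)=\langle D[b]\rangle .$$

For $t=\theta\tau$ with $0\le\theta\le1$, $R_b$ lies below its chord through $0$ and $\tau$, and above the extension of its chord through $\tau$ and $2\tau$. These two lines differ by $(1-\theta)\delta_b$.

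Time reversal gives $\langle b(0)\cdot b'(t)\rangle=(R_{b+b'}-R_{b-b'})/4$. If $\ell(t)$ is the linear interpolant of this function between $0$ and $\tau$, then

$$-\tfrac14(1-\theta)\,\delta_{b+b'}\le\langle b(0)\cdot b'(t)\rangle-\ell(t)\le\tfrac14(1-\theta)\,\delta_{b-b'}. \tag{11}$$

Apply the left inequality to the first term of Eq. 10, with $b=a$ and $b'=f$. Apply the right inequality to the second term, with $b$ and $b'$ the rotational blocks of $aa^{\mathsf T}/\kappa$ and $\kappa g$. The translational part of that term does not depend on $t$. The required integrals are

$$\int_0^\tau c\,\theta\,dt=\frac{\tau^3}{24},\qquad \frac12\int_0^\tau\dot c^2\,\theta\,dt=\frac{\tau^3}{48},$$

and they are unchanged by $\theta\to1-\theta$. The result is

$$\langle Y_0\rangle\ge\frac{\tau^3}{24}\Big[\langle\Gamma+a_0\cdot f_1\rangle-\frac{\delta_{a+f}}4\Big]-\frac{\tau^3}{48}\Big[\langle\Gamma+a_0\cdot g_1a_0\rangle+\frac{\delta_h}4\Big]=\tau\langle W\rangle .$$

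This completes the proof of Eq. 7.

### 2.4 Width of the interval

Eq. 7 holds for every $N$ and every $P\ge2$. We now fix $N$ and $T$, confine the box dimensions to a compact range, and show that

$$B_P=O(P^{-3}),\qquad G=G_P^*+\tfrac12B_P+O(P^{-4}). \tag{12}$$

Let $\psi(z)=\ln\langle e^{zL}\rangle$ for $0\le z\le1$, so that $\psi(1)=\beta(G-G_P^*)$ and $\psi'(1)=\beta B_P$.

For smooth $b$, the function $R_b''$ is convex, symmetric about $\beta/2$, and finite at zero because $[H,b]$ is a first order operator. Hence $\delta_b\le\tau^2R_b''(0)$. By Eq. 11 each link contributes $O(\tau^5)$ to $\langle L\rangle$, so $\psi'(0)=O(\tau^4)$.

On each link, $\int U\,dt-\tau(U_j+U_{j+1})/2=\int\dot c\,dU$. Itô's formula and an integration by parts then give

$$L=\sum_j\int\dot c\,(\nabla U+X^{(j)})\cdot dx-\frac12\sum_j\int c\,d(\Delta U)-\frac12\sum_j\int\dot c^2|X^{(j)}|^2dt-\beta W. \tag{13}$$

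The smooth vector field $\nabla U+X^{(j)}$ vanishes at $x_j$, so along the link it is $O(\tau^{1/2})$ in every moment. Under Brownian motion, the Burkholder–Davis–Gundy inequality therefore makes the first sum $O(\tau^{3/2})$ in every $L^q$ norm with $q<\infty$. The remaining terms are $O(\tau^2)$.

These estimates transfer to the exact paths. On a block of links of total duration at most $\beta/2$, their distribution has bounded density relative to Brownian motion, and three such blocks cover the ring.

Furthermore, $\langle e^{zL}\rangle\ge1$ because $\langle L\rangle\ge0$. The average $\langle e^{2zL}\rangle$ is uniformly bounded, since $U$ and $W$ are bounded and $e^{2zY_j}$ is a normalised Girsanov factor times $e^{O(\tau^3)}$. The Cauchy–Schwarz inequality then gives $\psi''=O(\tau^3)$ and $\psi'''=O(\tau^{9/2})$, uniformly in $z$.

It follows that $\psi'(1)=O(\tau^3)$. The trapezoidal rule gives $\psi(1)=\frac12[\psi'(0)+\psi'(1)]+O(\tau^{9/2})$, which proves Eq. 12.

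### 2.5 Phase diagram calculation

The first step is to obtain the classical Gibbs energy of each phase, as in refs. 2 and 3. The value $G_1$ differs from it by a free molecule term that is common to all phases, apart from the exponentially small weight of paths that wind around the box.

In the second step the ring is simulated with energy $(1-\eta)U(x_0)+\eta(\bar U+W)$. This is a variant of the bead switching of Alfè and Gillan [17]. At $\eta=0$ the other beads integrate out exactly, so

$$G_P^*=G_1+\int_0^1\langle\bar U+W-U(x_0)\rangle_\eta\,d\eta. \tag{14}$$

The masses are never changed, so the extrapolation of ref. 3 is avoided. The derivative of the integrand is $-\beta$ times a variance, and hence left and right Riemann sums enclose the integral. Setting $W=0$ gives $G_P$.

In the third step $B_P$ or $C_P$ is measured. This provides limits $\mu^-\le\mu\le\mu^+$ on $\mu=G/N$ for each phase.

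Finally the phases are compared. Phase A is certainly more stable than B where $\mu_A^+<\mu_B^-$, and the reverse holds where $\mu_B^+<\mu_A^-$. The exact coexistence line lies in the remaining band. If $w=\mu^+-\mu^-$ and $\Delta s$ is the entropy change per molecule, the half-width of a narrow band is

$$\delta T\simeq\frac{w_A+w_B}{2|\Delta s|}. \tag{15}$$

## 3 RESULTS AND DISCUSSION

The harmonic oscillator provides a check that can be done by hand. Put $u=\beta\hbar\omega$, $v=u/P$ and $\phi_k=2\pi k/P$, and define

$$e_k=2-2\cos\phi_k+v^2+\frac{v^4}{12}(3\cos\phi_k-\cos2\phi_k-1),\qquad m_n=\sum_{k=0}^{P-1}\frac{v^2\cos n\phi_k}{e_k}.$$

Gaussian integration with Eqs. 6 and 8 gives

$$\beta G_P^*=\frac12\sum_k\ln e_k,\qquad \beta B_P=\frac{Pv^2}{12}-\frac{m_0-m_1}{6}+\frac{v^2(m_0-4m_1+m_2)}{24}+\frac{v^4m_0}{240}.$$

For $u=2$ the exact value is $\beta G=\ln(2\sinh1)=0.8546$. With four beads, Eq. 2 gives the interval $[0.8412,\,0.8813]$ and Eq. 7 gives $[0.8485,\,0.8587]$. The midpoint of the latter is in error by 0.0010, compared with 0.0133 for the conventional free energy.

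For large $P$,

$$\beta C_P\simeq\frac{u^3\coth(u/2)}{16P^2},\qquad \beta B_P\simeq\frac{u^4}{24P^3}. \tag{16}$$

The second expression is the leading variance of the first sum in Eq. 13, namely $P(\hbar\omega)^4\int_0^\tau\dot c^2t\,dt$.

To estimate the widths for water, we represent a rigid molecule by three modes at 700 cm⁻¹ and three at 200 cm⁻¹. Their root mean square, 515 cm⁻¹, lies within the range of Einstein frequencies found in ref. 3. For a flexible molecule we add one mode at 1650 cm⁻¹ and two at 3400 cm⁻¹. Table 1 follows from Eqs. 15 and 16 with $T=273$ K and $\Delta s=2.65k$.

**Table 1** Estimated half-width of the band containing the melting point of ice I$_\mathrm h$. These are harmonic estimates of the size of the bounds, and are not themselves bounds.

| Model | $P$ | From Eq. 2 (K) | From Eq. 7 (K) |
|---|---|---|---|
| rigid | 7 | 22 | 7 |
| rigid | 16 | 4.2 | 0.6 |
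| rigid | 32 | 1.0 | 0.07 |
| flexible | 96 | 8.6 | 1.0 |
| flexible | 256 | 1.2 | 0.05 |

The first row corresponds to the choice of ref. 3. It does not imply that the published melting point is wrong by this amount, since errors partly cancel between phases. The bounds do not rely on that cancellation, and a little over twice as many beads should bring them below 1 K.

Eq. 2 also places a limit on the perturbative correction of Poltavsky and Tkatchenko [8], which equals $C_P/3$. The true error of $G_P$ never exceeds three times their correction, and the example of Section 2.2 shows that no smaller factor is valid in general.

Eq. 7 has two practical costs. For rigid molecules, sampling the bridges requires free propagators at intermediate times. Also, $W$ has no definite sign, so with few beads or very steep cores $G_P^*$ can fall below $G_P$. Both intervals remain valid in that case, and one may take their intersection.

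## 4 CONCLUSION

The exact quantum Gibbs energy of a model of water can be enclosed using quantities measured with a finite number of beads. The enclosure applies to liquids and solids, and to rigid and flexible molecules. It is of third order, whereas the general enclosures previously known to us are of second order, and its midpoint has the same order of accuracy as the fourth order methods that carry no guarantee. Together with Eq. 14, it replaces both the finite bead approximation and the mass extrapolation of ref. 3 by inequalities.

No new numerical phase diagram has been computed, and we do not claim closer agreement with experiment than refs. 4 and 5. The bounds refer to the model and system size being simulated. Errors due to statistical sampling, proton disorder and the potential itself must still be assessed separately.
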